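\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E^*}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathsf p}
\newcommand{\eps}{\varepsilon}

\title{The critical gauge of self-affine sponges invariant under multiplicative integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m_1\ge\dots\ge m_d\ge2$ be integers. We study subsets of $[0,1]^d$ whose digits in these bases are constrained along the cosets of a multiplicative semigroup with finitely many coprime generators. For one generator, Brunet computed the Hausdorff dimension $D$ and the Minkowski dimension. We allow any finite number of generators, and we pass from dimension to measure. Whenever the two dimensions differ, we find an explicit integer $\kappa\ge1$ and an explicit constant $c_*>0$ such that the Hausdorff measure in the gauge $\delta^D\exp(-c|\log\delta|/(\log|\log\delta|)^{2\kappa})$ is zero for $c>c_*$ and is not $\sigma$-finite for $c\le c_*$. Every value of $\kappa$ occurs, already among Sierpi\'nski sponges. Under a mixing condition, no gauge at all gives positive $\sigma$-finite measure; without it, this can fail. We also give a formula for all the intermediate dimensions and their exact asymptotics as $\theta\to0$.
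\end{abstract}

\maketitle

The following notation is used throughout.

\medskip\noindent
\begin{tabular}{ll}
\hline
$\A$, $M$ & The alphabet $\prod_{a=1}^d\{0,\dots,m_a-1\}$ and its cardinality\\
$S$, $I$, $\rho$ & The semigroup, the set indexing its cosets, and the density of $I$\\
$\Omega$, $X_\Omega$ & A closed subset of $\A^S$ and the associated sponge\\
$\Q_T$ & Partition of $X_\Omega$ into approximate cubes of side $e^{-T}$\\
$\phi$, $\Phi$ & A gauge, and $\Phi(T)=-\log\phi(e^{-T})$\\
$\tau_k$, $t_k$ & The numbers $s\log m_a$ in increasing order, and $t_k=\log\tau_k$\\
$\alpha_k$, $h_k(\mu)$ & The $k$-th partition of $\Omega$, and $H_\mu(\alpha_k\mid\alpha_{k-1})$\\
$\p_k$ & Any quantity of the form $C(1+|t_k|)^C$\\
$E(T)$ & Entropy of $\Q_T$ under a product measure, see Section \ref{s21}\\
$\mu^*$, $\ell_k$, $D$ & Optimal measure, its information functions, its dimension, see Section \ref{s22}\\
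$\kappa$, $V$, $c_*$ & See Section \ref{s31}\\
\hline
\end{tabular}

\section{Introduction}

Fix integers $m_1\ge\dots\ge m_d\ge2$. Put $\A=\prod_{a=1}^d\{0,\dots,m_a-1\}$ and $M=\#\A$. A sequence $x\in\A^{\mathbb N^*}$, with symbols $x_n=(x_n^1,\dots,x_n^d)$, codes the point
$$\psi(x)=\Big(\sum_{n\ge1}x_n^am_a^{-n}\Big)_{1\le a\le d}\in[0,1]^d.$$
Choosing the symbols freely from a subset of $\A$ gives a Sierpi\'nski (or Bedford--McMullen) sponge. Its dimensions were found by Bedford \cite{Be} and McMullen \cite{Mc} for $d=2$, and by Kenyon and Peres \cite{KP} in general.

Let $r\ge0$ and let $q_1,\dots,q_r\ge2$ be pairwise coprime integers. Let $S$ be the multiplicative semigroup, containing $1$, that they generate, and let $I$ be the set of positive integers divisible by no $q_j$. The sets $iS$, $i\in I$, partition $\mathbb N^*$. The set $I$ is periodic, with density $\rho=\prod_j(1-1/q_j)$. Given a closed set $\Omega\subset\A^S$ with at least two points, write $x|_i=(x_{is})_{s\in S}$ and
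$$X_\Omega=\{x\in\A^{\mathbb N^*}:\ x|_i\in\Omega\text{ for all }i\in I\}.$$
For $r=0$ these are the Sierpi\'nski sponges. Any finite list of rules of the form ``$(x_{n_1k},\dots,x_{n_lk})\in\mathcal F$ for all $k$'' defines such a set, invariant under all the maps $(x_k)\mapsto(x_{nk})$. The basic example is the multiplicative golden mean shift $\{x\in\{0,1\}^{\mathbb N^*}:x_kx_{2k}=0\text{ for all }k\}$ of Fan, Liao and Ma \cite{FLM}. The Hausdorff and Minkowski dimensions of $X_\Omega$ were computed by Kenyon, Peres and Solomyak \cite{KPS} for $d=r=1$, by Peres, Schmeling, Seuret and Solomyak \cite{PSSS} for $d=1$ and prime generators, and by Brunet \cite{Br} for $r=1$ and all $d$.

For $T\ge0$, the cube of scale $T$ around $x\in X_\Omega$ is
$$Q_T(x)=\{y\in X_\Omega:\ y_n^a=x_n^a\text{ whenever }n\log m_a\le T\}.$$
These cubes form a partition $\Q_T$. A \emph{gauge} is a positive nondecreasing function $\phi$, defined for small $\delta>0$, with $\phi(0+)=0$. We write $\Phi(T)=-\log\phi(e^{-T})$. The \emph{cost} of a cover by cubes of scales $T_1,T_2,\dots$ is $\sum_ne^{-\Phi(T_n)}$, and $\HH^\phi$ is the Hausdorff measure obtained from such covers. The image of a cube of scale $T$ lies in a grid box with sides between $e^{-T}$ and $m_1e^{-T}$. Such a box is covered by boundedly many sets of diameter $e^{-T}$, and a set of that diameter meets at most $3^d$ boxes. So $\HH^\phi(\psi^{-1}Y)$ is comparable to the Euclidean $\phi$-Hausdorff measure of $Y\subset\psi(X_\Omega)$, for every gauge, and we may work in the symbolic space.

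Write $D=\dim_H(X_\Omega)$ and suppose $D<\dim_M(X_\Omega)$. Much less is known about measure than about dimension. For planar carpets, Peres \cite{Pe} showed that the gauge
$$\delta^D\exp\Big(-c\,\frac{|\log\delta|}{(\log|\log\delta|)^{\eta}}\Big)$$
gives infinite measure if $\eta=2$ and $c$ is small, and zero measure if $\eta<2$. Peres and Solomyak \cite{PS} proved the same for the multiplicative golden mean shift. They expected similar results for other multiplicative shifts of finite type, and they asked for a soft argument excluding positive finite measure in any gauge. For carpets such an argument was known \cite{LG,Pe}, and Z.~Feng \cite{Fe} obtained the same conclusion for Sierpi\'nski sponges. Recently Qiu and Wang \cite{QW} proved non-$\sigma$-finiteness in gauges $\delta^D\exp(-\eps|\log\delta|^\beta)$, with $\beta<1$, for shift-invariant sets with weak specification, a class that meets ours in the Sierpi\'nski sponges. Finally, Banaji and Kolossv\'ary \cite{BK} computed the intermediate dimensions $\dim_\theta$ of planar carpets, showed that $\dim_\theta-D\asymp|\log\theta|^{-2}$ as $\theta\to0$, and proposed sponges as a further problem.

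We prove the following, for all $d$, $r$ and $\Omega$.
\begin{itemize}
\item The formulas for $\dim_H$ and $\dim_M$ extend to this generality (Theorem \ref{dim}).
\item If the dimensions differ, there are explicit $\kappa\in\mathbb N^*$ and $c_*>0$ such that the gauge above, with $\eta=2\kappa$, gives \emph{zero measure for $c>c_*$ and non-$\sigma$-finite measure for $c\le c_*$} (Theorem \ref{main}). This is our main result. For the multiplicative shifts of finite type of \cite{KPS} we have $\kappa=1$, as expected in \cite{PS}. But the exponent $2$ is not universal: Sierpi\'nski sponges in $\R^d$ realize exactly the values $\kappa=1,\dots,d-1$.
\item Under a mixing condition, which holds for all Sierpi\'nski sponges and all primitive multiplicative shifts of finite type, \emph{every} gauge gives zero or non-$\sigma$-finite measure when the dimensions differ (Theorem \ref{noexact}). The condition cannot be dropped (Example \ref{periodic}).
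\item The intermediate dimensions exist and are given by a variational formula. When $\dim_H<\dim_M$, the difference $\dim_\theta-D$ is asymptotic to an identified multiple of $|\log\theta|^{-2\kappa}$ (Theorems \ref{inter} and \ref{asym}).
\end{itemize}
To our knowledge, the threshold $c_*$ and the exclusion of $\sigma$-finiteness in all gauges are new even for planar carpets and for the golden mean shift. We do not characterize, in the non-mixing case, the sets $\Omega$ for which some gauge gives positive $\sigma$-finite measure.

The recursion defining the optimal measure comes from \cite{KPS,PSSS,Br}. Perturbing it slowly with the scale is the idea of \cite{Pe,PS}; scale-dependent product measures are also central in \cite{DS}. We add the optimal direction of perturbation and a matching upper bound, which together reduce the problem to a Hardy-type inequality of order $\kappa$.

Section \ref{s2} reduces the study of $\HH^\phi$ to that of an entropy function and computes the dimensions. Section \ref{s3} determines the critical gauge. Section \ref{s4} treats arbitrary gauges and Section \ref{s5} the intermediate dimensions. Auxiliary lemmas are gathered in the appendix.

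\section{The dimensions of $X_\Omega$}\label{s2}

\subsection{Product measures and their entropy}\label{s21}

Let $\tau_1<\tau_2<\cdots$ be the distinct numbers $s\log m_a$, with $s\in S$ and $1\le a\le d$, and put $t_k=\log\tau_k$. If $r=0$ the list is finite, and so are all sums over $k$. Constants may depend on the $m_a$, the $q_j$, $\Omega$ and any parameter declared fixed. We write $\p_k$ for any quantity of the form $C(1+|t_k|)^C$, which may change from line to line. Only $O(\log^r(2+T))$ of the $\tau_k$ lie below $T$, so for fixed $\beta>0$
\begin{equation}\label{tame}
k\le\p_k,\qquad\sum_{j\ge k}\p_j\tau_j^{-\beta}\le\p_k\tau_k^{-\beta}.
\end{equation}

Let $\alpha_k$ be the partition of $\Omega$ according to the digits $\omega_s^a$ with $s\log m_a\le\tau_k$, and let $\alpha_0=\{\Omega\}$. An atom of $\alpha_{k-1}$ contains at most $M$ atoms of $\alpha_k$, its \emph{children}. We call $\Omega$ \emph{symmetric} if, for each $k$, all atoms of $\alpha_{k-1}$ have the same number of children. For a probability measure $\mu$ on $\Omega$ put
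$$h_k(\mu)=H_\mu(\alpha_k\mid\alpha_{k-1})\in[0,\log M].$$
This is a continuous concave function of $\mu$.

The map $x\mapsto(x|_i)_{i\in I}$ identifies $X_\Omega$ with $\Omega^I$. It identifies $\Q_T$ with the product of the partitions $\alpha_{k(i)}$, where $k(i)=\#\{k:i\tau_k\le T\}$. By a \emph{family} we mean a sequence $(\mu_i)_{i\in I}$ of probability measures on $\Omega$. The entropy of $\Q_T$ under $\bigotimes_i\mu_i$ is
\begin{equation}\label{E}
E(T)=\sum_k\ \sum_{i\in I,\ i\le T/\tau_k}h_k(\mu_i),
\end{equation}
and $0\le E(T)\le CT$.

We use Frostman's lemma in the following form, which is the max-flow min-cut theorem for the tree of cubes (see \cite[Chapter 3]{BP}).

\smallskip\noindent
(F) \emph{If every cover of $X_\Omega$ by cubes with scales in an interval $J$ costs at least $\eta>0$, then some probability measure $\PP$ on $X_\Omega$ satisfies $\PP(Q)\le\eta^{-1}e^{-\Phi(T)}$ for all $T\in J$ and $Q\in\Q_T$.}

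\begin{proposition}\label{crit}
\textup{(a)} In the situation of \textup{(F)}, the family of marginals of $\PP$ satisfies $E(T)\ge\Phi(T)+\log\eta$ on $J$. In particular, if $\HH^\phi(X_\Omega)>0$, some family satisfies $E(T)\ge\Phi(T)-O(1)$ as $T\to\infty$.

\textup{(b)} For any family and $\PP=\bigotimes_i\mu_i$, the set
$$Y_{T_0}=\{x:\ -\log\PP(Q_T(x))\ge E(T)-\tfrac12T^{2/3}\text{ for all }T\ge T_0\}$$
has measure tending to $1$ as $T_0\to\infty$, uniformly in the family.

\textup{(c)} If some family satisfies $E(T)\ge\Phi(T)+T^{2/3}$ for all large $T$, then $X_\Omega$ is not $\sigma$-finite for $\HH^\phi$.
\end{proposition}

\begin{proof}
(a) The entropy $H_\PP(\Q_T)$ is at least $\Phi(T)+\log\eta$. By subadditivity it is at most $E(T)$.

(b) We have $-\log\PP(Q_T(x))=\sum_i\xi_i$, where $\xi_i\ge0$ is minus the logarithm of the $\mu_i$-mass of the atom of $\alpha_{k(i)}$ containing $x|_i$. The $\xi_i$ are independent, and their means add up to $E(T)$. Any distribution on $n$ points satisfies $\sum p\log^2p\le C\log^2(2n)$, so
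$$\sum_i\mathbb E\,\xi_i^2\le C\sum_{i\le T/\tau_1}\log^{2r}(2+T/i)\le CT.$$
Since $e^{-z}\le1-z+z^2/2$ for $z\ge0$, we have $\mathbb E\,e^{-\lambda(\xi_i-\mathbb E\xi_i)}\le e^{\lambda^2\mathbb E\xi_i^2/2}$ for $\lambda>0$. By Chernoff's bound, the inequality defining $Y_{T_0}$ fails at a given $T$ with probability at most $\exp(-T^{1/3}/C)$. It suffices to check it at $T_0$ and at the points $n\log m_a>T_0$, since $\Q_T$ changes only there. Summing over these points gives (b).

(c) Let $T_1\ge T_0$ be large. A cube of scale $T\ge T_1$ that meets $Y_{T_0}$ has mass at most $\exp(-T_1^{2/3}/2)e^{-\Phi(T)}$. Letting $T_1\to\infty$, we see that a set of finite $\HH^\phi$-measure meets $Y_{T_0}$ in a $\PP$-null set. By (b) it is $\PP$-null, so countably many such sets cannot cover $X_\Omega$.
\end{proof}

\subsection{The optimal measure}\label{s22}

For a summable sequence $W=(W_k)$ of positive numbers, put
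$$F_W(\mu)=\sum_kW_kh_k(\mu),\qquad P(W)=\max_\mu F_W(\mu).$$
The next lemma is a weighted form of the construction in \cite{KPS,PSSS,Br}. When $W_k$ vanishes beyond some level, it applies to the tree truncated at that level.

\begin{lemma}\label{gibbs}
There is a unique function $f$ on atoms such that, for $w\in\alpha_{k-1}$,
\begin{equation}\label{rec}
f(w)=W_k\log\sum_{w'\text{ child of }w}e^{f(w')/W_k},\qquad0\le f(w)\le\log M\sum_{j\ge k}W_j.
\end{equation}
Define $\mu^W$ by $\mu^W(w'\mid w)=e^{(f(w')-f(w))/W_k}$. Let $\ell_k^W(\omega)=-\log\mu^W(w'\mid w)$, where $\omega\in w'\in\alpha_k$. Then
\begin{equation}\label{const}
\sum_kW_k\ell_k^W(\omega)=f(\Omega)\quad\text{for every }\omega\in\Omega.
\end{equation}
Moreover $P(W)=f(\Omega)$, and $\mu^W$ is the only maximizer of $F_W$.
\end{lemma}

\begin{proof}
The recursion is monotone and $1$-Lipschitz for the supremum norm. Started from the value $0$ at level $n$, it produces functions that obey the stated bounds and increase with $n$. Their limit is a solution, and the Lipschitz property gives uniqueness. The sum in \eqref{const} telescopes.

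For a measure $\mu$, let $K_k(\mu)\ge0$ be the $\mu$-average, over $w\in\alpha_{k-1}$, of the relative entropy of $\mu(\cdot\mid w)$ with respect to $\mu^W(\cdot\mid w)$ on the children of $w$. Then
\begin{equation}\label{hK}
h_k(\mu)=\int\ell^W_k\,d\mu-K_k(\mu),\qquad\text{so}\qquad F_W(\mu)=f(\Omega)-\sum_kW_kK_k(\mu).
\end{equation}
All the $K_k(\mu)$ vanish only if $\mu=\mu^W$.
\end{proof}

From now on $\mu^*$, $\ell_k$, $K_k$ and $f$ refer to the weights $W_k=1/\tau_k$. We write $\EE$ for expectation under $\mu^*$, and we set
$$D=\rho f(\Omega)=\rho\max_\mu\sum_k\frac{h_k(\mu)}{\tau_k}>0.$$
The measure $\mu^*$ has full support, and $0\le\ell_k\le\p_k$ by \eqref{rec} and \eqref{tame}. The set $\Omega$ is symmetric if and only if every $\ell_k$ is constant.

\subsection{The Hausdorff and Minkowski dimensions}

\begin{theorem}\label{dim}
We have
$$\dim_H(X_\Omega)=D,\qquad\dim_M(X_\Omega)=\rho\sum_k\frac1{\tau_k}\log\frac{\#\alpha_k}{\#\alpha_{k-1}}.$$
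These numbers are equal if and only if $\Omega$ is symmetric.
\end{theorem}

\begin{proof}
We have $\#(I\cap[1,y])=\rho y+O(y^{1/2})$ for all $y>0$. So the constant family $\mu_i=\mu^*$ has entropy function
\begin{equation}\label{Estar}
E^*(T)=DT+O(T^{1/2}),
\end{equation}
and Proposition \ref{crit}(c) gives $\dim_H(X_\Omega)\ge D$. Conversely, suppose that the $s$-dimensional measure is positive, and take a family with $E(T)\ge sT-O(1)$. Then
$$s\log R-O(1)\le\int_0^RE(T)\frac{dT}{T^2}\le\sum_{i\in I,\ i\le R/\tau_1}\frac1i\sum_k\frac{h_k(\mu_i)}{\tau_k}\le D\log R+O(1),$$
so $s\le D$.

The number $\log\#\Q_T$ is given by \eqref{E} with $h_k(\mu_i)$ replaced by $\log(\#\alpha_k/\#\alpha_{k-1})$. This gives the Minkowski dimension. Summing by parts, with $1/\tau_{k+1}=0$ after the last level if $r=0$, we get
$$\dim_M(X_\Omega)-D=\rho\sum_k\Big(\frac1{\tau_k}-\frac1{\tau_{k+1}}\Big)\big(\log\#\alpha_k-H_{\mu^*}(\alpha_k)\big).$$
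This vanishes exactly when $\mu^*$ is uniform on every $\alpha_k$, that is, when $\Omega$ is symmetric.
\end{proof}

If $\Omega$ is symmetric, some measure is uniform on every $\Q_T$, and therefore
$$\HH^\phi(X_\Omega)=\liminf_{T\to\infty}e^{-\Phi(T)}\#\Q_T$$
for every gauge. This settles the symmetric case.

\section{The critical gauge}\label{s3}

Throughout this section $\Omega$ is not symmetric.

\subsection{The integer $\kappa$ and the constant $c_*$}\label{s31}

For $n\ge0$ define the continuous function
$$Z_n(\omega)=\sum_k\frac{t_k^n}{\tau_k}\,\ell_k(\omega).$$
By \eqref{const}, $Z_0$ is constant. The Dirichlet series $\sum_k\ell_k(\omega)\tau_k^{-\beta}$ is holomorphic for $\operatorname{Re}\beta>0$, and its $n$-th derivative at $\beta=1$ is $(-1)^nZ_n(\omega)$. If every $Z_n$ were constant, this series would not depend on $\omega$. Nor would its coefficients, and $\Omega$ would be symmetric. So we can define
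$$\kappa=\min\{n\ge1:\ Z_n\text{ is not constant}\}.$$

For a continuous function $Y$ on $\Omega$ write $\partial_kY=\EE[Y\mid\alpha_k]-\EE[Y\mid\alpha_{k-1}]$. Then $Y=\EE Y+\sum_k\partial_kY$ uniformly. Since $\partial_k\ell_j=0$ for $j<k$, \eqref{tame} shows that
\begin{equation}\label{diff}
|y_j|\le\p_j/\tau_j\ \text{ for all }j\quad\Longrightarrow\quad\Big\|\partial_k\sum_jy_j\ell_j\Big\|_\infty\le\p_k/\tau_k.
\end{equation}
Put
$$\Delta_k=\partial_kZ_\kappa,\qquad V=\rho\sum_k\tau_k\,\EE\Delta_k^2,\qquad B=\binom{2\kappa-1}{\kappa},\qquad c_*=\frac{B^2V}2.$$
We have $V<\infty$ by \eqref{diff}, and $V>0$ because $Z_\kappa$ is not constant.

\begin{theorem}\label{main}
Suppose that $\dim_H(X_\Omega)<\dim_M(X_\Omega)$, and let
$$\phi_c(\delta)=\delta^D\exp\Big(-c\,\frac{|\log\delta|}{(\log|\log\delta|)^{2\kappa}}\Big).$$
If $c\le c_*$, then $X_\Omega$ is not $\sigma$-finite for $\HH^{\phi_c}$. If $c>c_*$, then $\HH^{\phi_c}(X_\Omega)=0$.
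\end{theorem}

Here $\Phi(T)=DT+cT/\log^{2\kappa}T$, so we shall work in the variable $u=\log T$. We shall use that a $1$-Lipschitz function $U:\R\to[1,\infty)$ satisfies
\begin{equation}\label{peetre}
U(u+v)^{-1}\le(1+|v|)\,U(u)^{-1}.
\end{equation}

\subsection{Lower bound for $\HH^\phi(X_\Omega)$}

For a smooth function $\eps$ on $\R$, put
$$\LL\eps=\frac{(-1)^\kappa}{\kappa!}\,\eps^{(\kappa)}-\frac{\eps^2}2.$$

\begin{proposition}\label{lower}
Fix $A\ge1$. Let $U:\R\to[1,\infty)$ be $1$-Lipschitz, and let $\eps:\R\to[-1,1]$ be smooth with $|\eps^{(j)}|\le AU^{-\kappa-j}$ for $0\le j\le\kappa+1$. Then there is a family such that, for $u\ge0$,
$$e^{-u}E(e^u)=D+V\LL\eps(u)+O\big(U(u)^{-2\kappa-1}+e^{-u/2}\big).$$
\end{proposition}

\begin{proof}
For a number $z\in[-1,1]$, let $\mu^{(z)}$ be obtained from $\mu^*$ by multiplying the transition probabilities at level $k$ by $e^{\lambda_k}$, where
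$$\lambda_k=z\tau_k\Delta_k-\log\EE[e^{z\tau_k\Delta_k}\mid\alpha_{k-1}].$$
Since $|\tau_k\Delta_k|\le\p_k$, the function $\lambda_k$ and its first three derivatives in $z$ are bounded by $\p_k$. Now
$$h_k(\mu^{(z)})=\EE\big[e^{\lambda_1+\dots+\lambda_k}(\ell_k-\lambda_k)\big].$$
Each derivative of this expression is the $\mu^{(z)}$-mean of a polynomial in $\ell_k$, the $\lambda_j$ with $j\le k$, and their derivatives. As $k\le\p_k$, the first three derivatives are bounded by $\p_k$. Hence
\begin{equation}\label{taylor}
h_k(\mu^{(z)})=h_k(\mu^*)+a_kz+b_kz^2+O(\p_k|z|^3),\qquad a_k=\EE\Big[\ell_k\sum_{j\le k}\tau_j\Delta_j\Big],
\end{equation}
with $|a_k|,|b_k|\le\p_k$. As $\EE[\Delta_j\ell_k]=0$ for $k<j$, we get
\begin{equation}\label{moments}
\rho\sum_k\frac{a_kt_k^n}{\tau_k}=\rho\sum_j\tau_j\,\EE[\Delta_jZ_n]=\begin{cases}0&\text{if }0\le n<\kappa,\\V&\text{if }n=\kappa.\end{cases}
\end{equation}
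Also $K_k(\mu^{(z)})=\int\lambda_k\,d\mu^{(z)}=\frac12z^2\tau_k^2\,\EE\Delta_k^2+O(\p_k|z|^3)$. Comparing the coefficients of $z^2$ in \eqref{hK} gives
\begin{equation}\label{second}
\rho\sum_kb_k/\tau_k=-V/2.
\end{equation}

Take $\mu_i=\mu^{(\eps(\log i))}$ and $T=e^u$. In \eqref{E}, replace the sum over $i$ by $\rho\int_0^{T/\tau_k}h_k(\mu^{(\eps(\log y))})\,dy$. The error is $O(\p_k(T/\tau_k)^{1/2})$, by Lemma \ref{sum} if $\tau_k\le T$ and trivially otherwise. After a change of variable,
$$e^{-u}E(e^u)=\rho\sum_k\frac1{\tau_k}\int_0^\infty h_k\big(\mu^{(\eps(u-t_k-v))}\big)e^{-v}\,dv+O(e^{-u/2}).$$
Let $y=t_k+v$. By \eqref{peetre} and Taylor's formula, each of
$$\eps(u-y)-\sum_{n\le\kappa}\frac{(-y)^n}{n!}\eps^{(n)}(u),\qquad\eps(u-y)^2-\eps(u)^2,\qquad|\eps(u-y)|^3$$
is $O(U(u)^{-2\kappa-1}(1+|y|)^C)$. Insert these estimates into \eqref{taylor}. By \eqref{tame}, the errors contribute $O(U(u)^{-2\kappa-1})$ in total. The integral $\int_0^\infty(t_k+v)^ne^{-v}dv$ is a monic polynomial of degree $n$ in $t_k$. So by \eqref{moments} the linear terms contribute $V(-1)^\kappa\eps^{(\kappa)}(u)/\kappa!$. By \eqref{second} the quadratic terms contribute $-V\eps(u)^2/2$.
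\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $c\le c_*$]
Take $U(u)=1+|u|$. Take $\eps$ vanishing for $u\le0$ and equal to $Bu^{-\kappa}+u^{-\kappa-1/2}$ for large $u$. Note that $B=\frac1{\kappa!}\prod_{j=\kappa}^{2\kappa-1}j$, and let $B'=\frac1{\kappa!}\prod_{j=\kappa}^{2\kappa-1}(j+\frac12)>B$. Then
$$\LL\eps(u)=\tfrac12B^2u^{-2\kappa}+(B'-B)u^{-2\kappa-1/2}+O(u^{-2\kappa-1}).$$
Proposition \ref{lower} gives $E(T)\ge DT+c_*T/\log^{2\kappa}T+T^{2/3}$ for large $T$, and Proposition \ref{crit}(c) applies.
\end{proof}

\subsection{Upper bound for $\HH^\phi(X_\Omega)$}

We now show that no family does better, by integrating $E$ against a slowly varying test function.

\begin{proposition}\label{upper}
Fix $A\ge1$. Let $U(u)$ be $1$ plus the distance from $u$ to a given set of one or two points. Let $G:\R\to(0,\infty)$ be smooth and integrable, with $|G^{(j)}|\le AGU^{-j}$ for $1\le j\le\kappa+1$. Then every family satisfies
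$$\int_0^\infty\big(e^{-u}E(e^u)-D\big)(G-G')\,du\le\frac V{2(\kappa!)^2}\int_0^\infty\frac{(G^{(\kappa)})^2}G\,du+C\int_0^\infty G\,\big(U^{-2\kappa-1}+e^{-u/2}\big)\,du,$$
where $C$ does not depend on $G$, $U$ or the family.
\end{proposition}

\begin{proof}
The integral of $1/U$ over an interval of length $|v|$ is at most $4\log(1+|v|)$. Therefore
\begin{equation}\label{temp}
(1+|v|)^{-4A}\le G(u+v)/G(u)\le(1+|v|)^{4A}.
\end{equation}

\emph{Step 1.} We claim that, for every $u$ and every probability measure $\mu$ on $\Omega$,
\begin{equation}\label{local}
\rho\sum_k\frac{G(u+t_k)}{\tau_k}\big(h_k(\mu)-h_k(\mu^*)\big)\le\frac V{2(\kappa!)^2}\frac{G^{(\kappa)}(u)^2}{G(u)}+CG(u)U(u)^{-2\kappa-1}.
\end{equation}
Normalize $G(u)=1$. Write $U=U(u)$, $W_k=G(u+t_k)/\tau_k$ and $z=G^{(\kappa)}(u)/\kappa!=O(U^{-\kappa})$. By \eqref{peetre}, \eqref{temp} and Taylor's formula,
$$\frac1{W_k}\le\p_k\tau_k,\qquad\Big|\frac1{W_k}-\tau_k\Big|\le\frac{\p_k\tau_k}U,\qquad\tau_kW_k=\sum_{n\le\kappa}\frac{G^{(n)}(u)}{n!}t_k^n+O(\p_kU^{-\kappa-1}).$$
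Let $Y=\sum_kW_k\ell_k$ and $Y_k=\partial_kY$. Since $Z_0,\dots,Z_{\kappa-1}$ are constant, \eqref{diff} gives
\begin{equation}\label{Yk}
Y_k=z\Delta_k+O(\p_kU^{-\kappa-1}/\tau_k),\qquad\|Y_k\|_\infty\le\p_kU^{-\kappa}/\tau_k.
\end{equation}
Write $K_k=K_k(\mu)$ and $\mathcal K=\sum_kW_kK_k<\infty$. By \eqref{hK}, the left side of \eqref{local} is $\rho\,\mathcal E$, where
$$\mathcal E=\int Y\,d\mu-\EE Y-\mathcal K=\sum_k\Big(\int Y_k\,d\mu-W_kK_k\Big).$$
We may assume that $\mathcal E\ge0$. Pinsker's inequality on each atom of $\alpha_{k-1}$, followed by Jensen's inequality, gives $\int Y_k\,d\mu\le\|Y_k\|_\infty\sqrt{2K_k}$. By Cauchy--Schwarz,
$$\mathcal K\le\sqrt{2\mathcal K}\,\Big(\sum_k\|Y_k\|_\infty^2/W_k\Big)^{1/2},\qquad\text{so}\qquad\mathcal K=O(U^{-2\kappa}).$$
The relative entropy of $\mu$ with respect to $\mu^*$ on $\alpha_{k-1}$ is thus $\sum_{j<k}K_j\le\p_k\tau_kU^{-2\kappa}$.

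Next apply Lemma \ref{ent} to $Y_k/W_k$ on each atom of $\alpha_{k-1}$:
$$\int Y_k\,d\mu-W_kK_k\le\frac1{2W_k}\int\EE[Y_k^2\mid\alpha_{k-1}]\,d\mu+\frac{2\|Y_k\|_\infty^3}{W_k^2}.$$
The last term is at most $\p_kU^{-3\kappa}/\tau_k$. By Pinsker's inequality and the bound on $\sum_{j<k}K_j$, replacing $\mu$ by $\mu^*$ in the first term on the right changes it by at most $\p_kU^{-3\kappa}\tau_k^{-1/2}$. Finally, \eqref{Yk} gives
$$\EE Y_k^2/W_k=z^2\tau_k\,\EE\Delta_k^2+O(\p_kU^{-2\kappa-1}/\tau_k).$$
Summing over $k$ and using $3\kappa\ge2\kappa+1$, we get $\rho\,\mathcal E\le z^2V/2+O(U^{-2\kappa-1})$. This is \eqref{local}.

\emph{Step 2.} Since $\int_v^\infty(G-G')e^{-u}du=G(v)e^{-v}$, formula \eqref{E} gives
$$\int_\R e^{-u}(E-E^*)(e^u)\,(G-G')\,du=\sum_{i\in I}\frac1i\sum_k\frac{G(\log i+t_k)}{\tau_k}\big(h_k(\mu_i)-h_k(\mu^*)\big).$$
The functions $E$ and $E^*$ vanish below $\tau_1$. By \eqref{Estar} and \eqref{temp}, the left side therefore differs from the left side of the proposition by $O(\int_0^\infty Ge^{-u/2}du)$.

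On the right, apply \eqref{local} with $u=\log i$. The function $\Psi=(G^{(\kappa)})^2/G$ satisfies $\Psi+|\Psi'|\le CG$. So Lemma \ref{sum} gives
$$\sum_{i\in I}\frac{\Psi(\log i)}{\rho i}=\int_0^\infty\Psi\,du+O\Big(\int_0^\infty Ge^{-u}du\Big).$$
The function $GU^{-2\kappa-1}$ varies by a bounded factor on unit intervals. Hence the error terms of \eqref{local} add up to $O(\int_0^\infty GU^{-2\kappa-1}du)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $c>c_*$]
Suppose that $c>0$ and $\HH^{\phi_c}(X_\Omega)>0$. By Proposition \ref{crit}(a), some family satisfies $e^{-u}E(e^u)-D\ge cu^{-2\kappa}-Ce^{-u}$ for large $u$. For $R\ge2$ and $\langle u\rangle=\sqrt{1+u^2}$, take
$$G(u)=\langle u\rangle^{2\kappa-1}\big(1+\langle u\rangle/R\big)^{-2\kappa-1},\qquad U(u)=1+|u|.$$
Proposition \ref{upper} applies with $A$ independent of $R$. All the $O$-terms below are uniform in $R$.

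On $[1,R]$ we have
$$G=u^{2\kappa-1}\big(1+O(u^{-1}+u/R)\big),\qquad G^{(\kappa)}/G=\kappa!\,Bu^{-\kappa}\big(1+O(u^{-1}+u/R)\big).$$
Also $\int_R^\infty Gu^{-2\kappa}du=O(1)$ and $\int_0^\infty GU^{-2\kappa-1}du=O(1)$. So the right side in Proposition \ref{upper} is $\frac12B^2V\log R+O(1)$. Beyond a point independent of $R$ we have $G-G'\ge(1-A/u)G\ge0$, so the left side is at least $c\log R-O(1)$. Letting $R\to\infty$ gives $c\le c_*$.
\end{proof}

\begin{example}[Multiplicative shifts of finite type]
Let $d=r=1$, with generator $q$. Write points of $\Omega$ as $\omega_1\omega_2\cdots$, and let $\Omega$ be the shift defined by a $0$--$1$ transition matrix. We claim that $\kappa=1$ whenever $\Omega$ is not symmetric.

For $k\ge1$, the value of $f$ on the atom of $\alpha_k$ containing $\omega$ has the form $q^{-k}\chi(\omega_k)$. Summation by parts gives $Z_1=\text{const}+\log q\sum_kq^{-k}\chi(\omega_k)$. If this is constant, comparing $\omega$ with its shift shows that $\chi$ is constant. Then every $\ell_k$ is constant, which proves the claim.

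For the golden mean shift, let $p^3=(1-p)^2$ with $0<p<1$. By \cite{KPS}, $\mu^*$ is the Markov measure in which $\omega_k=1$ has probability $(1-p)(1-\omega_{k-1})$, with $\omega_0=0$. Thus $\ell_k=-(1+\frac12\omega_k-\omega_{k-1})\log p$, and
$$Z_1=\text{const}+\log p\sum_k2^{-k}\omega_k,\qquad\Delta_k=\frac{2^{1-k}\log p}{3-p}\big(\omega_k-\EE[\omega_k\mid\alpha_{k-1}]\big).$$
Using $\sum_{j\ge0}2^{-j}\mu^*(\omega_j=0)=4/(3-p)$, we find that the threshold left undetermined in \cite{PS} is
$$c_*=\frac{p(1-p)(\log p)^2\log2}{(3-p)^3}=0.00374\ldots$$
\end{example}

\begin{example}[Carpets]
Let $r=0$, $d=2$ and $\gamma=\log m_2/\log m_1<1$. Let $N(y)$ be the number of digits in the nonempty row $y$, and suppose that $N$ is not constant. Then $\mu^*$ gives row $y$ a mass proportional to $N(y)^\gamma$, and $\ell_2=\log N(y)$. So $\kappa=1$ and
$$c_*=\frac{\gamma(\log\gamma)^2}{2\log m_1}\operatorname{Var}_{\mu^*}(\log N).$$
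\end{example}

\begin{example}[All exponents occur]
If $r=0$ there are at most $d$ levels, so $\kappa\le d-1$ by Vandermonde's determinant. To attain the value $N$, take $d=N+1$ and $\log m_{d-j}=2^{N+j}\log2$ for $0\le j\le N$. Let the last digit be $y\in\{0,1\}$. For $1\le j\le N$, let digit number $d-j$ range over $2^{2^j\binom Nj}$ values if $j\equiv y\pmod 2$, and let it be $0$ otherwise.

Each $\ell_k$ depends only on $y$. For $j\ge1$, the value of $\ell_{j+1}/\tau_{j+1}$ at $y=0$ minus its value at $y=1$ is $2^{-N}(-1)^j\binom Nj$. Since $Z_0$ is constant, this holds for $j=0$ too. The corresponding difference for $Z_n$ is
$$2^{-N}\sum_{j=0}^N(-1)^j\binom Nj(t_1+j\log2)^n,$$
which vanishes for $n<N$ but not for $n=N$. So $\kappa=N$. Adding coordinates whose digit is always $0$ gives the same value in any larger dimension.

A small instance is $(m_1,m_2,m_3)=(16,4,2)$ with digits $(0,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,0,1)$. Here the differences are $-\frac14,\frac12,-\frac14$, so the critical exponent is $2\kappa=4$. All these sets also belong to the class of \cite{Br}, since a sponge with digit set $\mathcal B$ equals $X_{\mathcal B^S}$ for any $S$.
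\end{example}

\section{Study of the existence of an exact gauge}\label{s4}

For a finite set $S_0\subset S$, let $\Gamma(S_0)$ be the group of permutations of $\A^{S_0}$ that preserve $\Omega$ when they act on the symbols indexed by $S_0$ and leave the others unchanged. Our mixing condition is the following.

\smallskip\noindent
(U) \emph{At most one probability measure on $\Omega$ is invariant under all the groups $\Gamma(S_0)$.}

\smallskip
This is clear for $r=0$. It also holds, for any $d$, when $r=1$ and $\Omega$ is defined by a primitive matrix $\mathsf A$ on a subset of $\A$. Indeed, two admissible words of length $n$ with the same last letter $b$ can be exchanged, so they have the same mass $c_n(b)$. Then $c_n=\mathsf Ac_{n+1}$ for all $n$. By the Perron--Frobenius theorem each $c_n$ is a multiple of the Perron vector, and this determines the measure.

\begin{theorem}\label{noexact}
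Assume \textup{(U)} and $\dim_H(X_\Omega)<\dim_M(X_\Omega)$. Then, for every gauge $\phi$, either $\HH^\phi(X_\Omega)=0$ or $X_\Omega$ is not $\sigma$-finite for $\HH^\phi$.
\end{theorem}

The first step below adapts the invariance argument of \cite{LG,Pe} to $\sigma$-finite measures. The second uses power weights, as Qiu and Wang \cite{QW} do.

\begin{proof}
Suppose that $\HH^\phi$ is nonzero and $\sigma$-finite on $X_\Omega$. By (F) there is a probability measure $\PP$ with $\PP(Q)\le Ce^{-\Phi(T)}$ for all cubes of large scale $T$. Thus $\PP\le C\HH^\phi$, and the marginals $\mu_i$ of $\PP$ satisfy $E(T)\ge\Phi(T)-O(1)$.

\emph{Step 1: the measures $\mu_i$ converge as $i\to\infty$.} Fix a finite nonempty $S_0\subset S$. Let $(i_j)$ be any sequence in $I$ with
$$i_{j+1}\log m_d>i_j(\max S_0)\log m_1.$$
The compact group $\mathbf\Gamma=\Gamma(S_0)^{\mathbb N^*}$ acts on $X_\Omega$, its $j$-th factor acting on $x|_{i_j}$. At any scale $T$, there is at most one $j$ for which a cube prescribes some but not all of the digits at the positions $i_jS_0$. So each $g\in\mathbf\Gamma$ maps a cube into at most $M^{\#S_0}$ cubes of the same scale. In particular, $\mathbf\Gamma$ preserves the $\HH^\phi$-null sets.

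By $\sigma$-finiteness, some probability measure $\nu_0$ has the same null sets as $\HH^\phi$. Let $\nu=\int g_*\nu_0\,dg$, the integral being over Haar measure. If $\nu(Y)=0$, then $\nu_0(g^{-1}Y)=0$ for some $g$, whence $\HH^\phi(Y)=0$ and $\PP(Y)=0$. So $\PP$ is absolutely continuous with respect to the $\mathbf\Gamma$-invariant measure $\nu$.

Let $\chi$ be continuous on $\Omega$, let $g\in\Gamma(S_0)$, and put $\varphi=\chi-\chi\circ g$. The average of $\varphi$ over each $\Gamma(S_0)$-orbit is zero. So the uniformly bounded functions $x\mapsto\varphi(x|_{i_j})$ are orthogonal in $L^2(\nu)$. By Bessel's inequality their integrals against any element of $L^2(\nu)$ tend to $0$, and by approximation the same holds for any element of $L^1(\nu)$. Taking $d\PP/d\nu$, we get $\int\varphi\,d\mu_{i_j}\to0$.

Every sequence tending to infinity in $I$ has a subsequence as sparse as $(i_j)$. Hence every weak limit point of $(\mu_i)$ is invariant under all the groups $\Gamma(S_0)$. By (U), $\mu_i$ converges to a measure $\mu_\infty$.

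\emph{Step 2: a convergent family can be improved.} For $\beta\in(\frac34,1)$ let $W(\beta)=(\tau_k^{-\beta})_k$. Suppose that $\mu_\infty$ maximizes $F_{W(\beta)}$ for every such $\beta$. By Lemma \ref{gibbs}, the functions $\ell_k^{W(\beta)}$ do not depend on $\beta$; call them $\ell_k^\infty$. By \eqref{const}, the Dirichlet series $\sum_k\ell_k^\infty(\omega)\tau_k^{-\beta}$ does not depend on $\omega$ for $\beta\in(\frac34,1)$. So each $\ell_k^\infty$ is constant and $\Omega$ is symmetric, contrary to Theorem \ref{dim}.

Hence there are $\beta\in(\frac34,1)$ and a measure $\mu'$ with $F_{W(\beta)}(\mu')>F_{W(\beta)}(\mu_\infty)$. Let $E'$ be the entropy function of the family $(1-i^{\beta-1})\mu_i+i^{\beta-1}\mu'$. By concavity,
$$\frac{E'(T)-E(T)}{T^\beta}\ge\sum_kT^{-\beta}\sum_{i\in I,\ i\le T/\tau_k}i^{\beta-1}\big(h_k(\mu')-h_k(\mu_i)\big).$$
The $k$-th term is bounded by $C\tau_k^{-\beta}$. By Step 1 it tends to $\frac\rho\beta\tau_k^{-\beta}(h_k(\mu')-h_k(\mu_\infty))$. So the right side has a positive limit, and $E'(T)\ge\Phi(T)+T^{2/3}$ for large $T$. Proposition \ref{crit}(c) now contradicts $\sigma$-finiteness.
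\end{proof}

The theorem fails without (U), even for an irreducible transition matrix.

\begin{example}\label{periodic}
Let $d=r=1$, $m_1=3$ and $q_1=2$. Let $X_\Omega$ consist of the sequences such that, for every $k$, exactly one of $x_k$ and $x_{2k}$ is $0$. In $\Omega$ the letter $0$ has two followers and the other letters have one. So $\dim_H(X_\Omega)<\dim_M(X_\Omega)$.

However, every nonempty admissible word has exactly two continuations by two letters. With $T_n=4^n\log3$, all cubes of $\Q_{T_n}$ therefore contain the same number of cubes of $\Q_{T_{n+1}}$. So some measure $\PP$ is uniform on every $\Q_{T_n}$. Define a gauge by $e^{-\Phi(T)}=\max_{Q\in\Q_T}\PP(Q)$. Every cover costs at least $1$, and the covers $\Q_{T_n}$ cost exactly $1$. Thus $\HH^\phi(X_\Omega)=1$.
\end{example}

\section{The intermediate dimensions of $X_\Omega$}\label{s5}

Let $0<\theta\le1$. The upper (respectively lower) intermediate dimension of Falconer, Fraser and Kempton \cite{FFK} is the infimum of the $s>0$ with the following property. For each $\eta>0$ and all large $n$ (respectively some arbitrarily large $n$), there is a cover by cubes with scales in $[n,n/\theta]$ whose cost in the gauge $\delta^s$ is at most $\eta$. When the two values agree we write $\dim_\theta$. They are the same for $X_\Omega$ and $\psi(X_\Omega)$.

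We use the minimax theorem of \cite{Fan}: if a real function on the product of a compact convex set and a convex set is continuous and concave in the first variable and convex in the second, then $\max\inf=\inf\max$. A max--min entropy formula for the intermediate dimensions of another family of sets appears in \cite{ZZZZ}.

\begin{theorem}\label{inter}
For a probability measure $\nu$ on $[1,1/\theta]$ and $y>0$, let $W_k(\nu,y)=\int_{z\ge y\tau_k}z^{-1}d\nu(z)$. Then $\dim_\theta(X_\Omega)$ exists, and
$$\dim_\theta(X_\Omega)=\inf_\nu\ \rho\int_0^\infty P\big(W(\nu,y)\big)\,dy.$$
\end{theorem}

For each $y$ only finitely many weights are nonzero, so the integrand is computed by finitely many steps of \eqref{rec}.

\begin{proof}
Let $J_\theta(n)$ be the maximum, over all families, of $\inf_{n\le T\le n/\theta}E(T)/T$. If every cover with scales in $[n,n/\theta]$ costs at least $\eta$ in the gauge $\delta^s$, Proposition \ref{crit}(a) gives $J_\theta(n)\ge s-|\log\eta|/n$. So the upper dimension is at most $\limsup J_\theta(n)$.

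Let $s<\liminf J_\theta(n)$. For large $n$, Proposition \ref{crit}(b) gives a measure $\PP$ and a set of mass at least $\frac12$ on which $\PP(Q_T(x))\le e^{-sT}$ for all $T\in[n,n/\theta]$. Every admissible cover then costs at least $\frac12$. So the lower dimension is at least $\liminf J_\theta(n)$.

By \eqref{E},
$$\int\frac{E(nz)}{nz}\,d\nu(z)=\frac1n\sum_{i\in I}F_{W(\nu,i/n)}(\mu_i).$$
The minimax theorem thus gives $J_\theta(n)=\inf_\nu\frac1n\sum_{i\in I}P(W(\nu,i/n))$. The function $y\mapsto P(W(\nu,y))$ is nonincreasing, vanishes for $y>1/(\theta\tau_1)$, and is $O_\theta(y^{-1/2})$. By Lemma \ref{sum}, the normalized sum converges to $\rho\int_0^\infty P(W(\nu,y))\,dy$ uniformly in $\nu$.
\end{proof}

For non-symmetric $\Omega$, define
$$\Lambda_\kappa=\sup_{\zeta\in C_c^\infty(\R)}\ \min_{[0,1]}\LL\zeta.$$
This number depends only on $\kappa$. By Lemma \ref{dual} it is positive and finite, and $\Lambda_1=2\pi^2$.

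\begin{theorem}\label{asym}
If $\dim_H(X_\Omega)<\dim_M(X_\Omega)$, then as $\theta\to0$
$$\dim_\theta(X_\Omega)=D+\frac{\Lambda_\kappa V+o(1)}{|\log\theta|^{2\kappa}}.$$
In particular, if $\kappa=1$, then $\dim_\theta(X_\Omega)-D\sim4\pi^2c_*/(\log\theta)^2$.
\end{theorem}

\begin{proof}
Put $L=|\log\theta|$, and recall that $\dim_\theta(X_\Omega)=\lim_nJ_\theta(n)$. Fix $\zeta\in C_c^\infty(\R)$. For large $L$, apply Proposition \ref{lower} with $U\equiv L$ and $\eps(u)=L^{-\kappa}\zeta((u-\log n)/L)$. Letting $n\to\infty$, we obtain
$$\dim_\theta(X_\Omega)\ge D+VL^{-2\kappa}\min_{[0,1]}\LL\zeta-O(L^{-2\kappa-1}).$$
This proves the lower bound.

For the upper bound, fix a density $g(z)=g_1(z)+\eta(z(1-z))^{2\kappa}$ as in Lemma \ref{dual}. Let $\sigma>0$ be smooth, with $\sigma(v)=v$ for $v\ge1$ and $\sigma(v)=v^{-2}$ for $v\le-1$. With $v=u-\log n$, put
$$G(u)=g_1(v/L)+\eta L^{-4\kappa}\big(\sigma(v)\sigma(L-v)\big)^{2\kappa},\qquad U(u)=1+\min(|v|,|L-v|).$$
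For large $L$, Proposition \ref{upper} applies with $A$ independent of $L$ and $n$. For $1\le v\le L-1$ we have $G=g(v/L)\le C(U/L)^{2\kappa}$. Elsewhere $G\le C(LU)^{-2\kappa}$. So the right side in Proposition \ref{upper} is at most
$$VL^{1-2\kappa}\,\mathcal I(g)+O(L^{-2\kappa}\log L)+o_{n\to\infty}(1),$$
with $\mathcal I(g)$ as in Lemma \ref{dual}.

Take a family attaining $J_\theta(n)$. For $A\le v\le L-A$ we have $G-G'\ge0$ and $e^{-u}E(e^u)\ge J_\theta(n)$. The integral of $G-G'$ over this range is $L+O(L^{-2\kappa})$. The integral of $G+|G'|$ over its complement is $O(L^{-2\kappa})$, and $e^{-u}E(e^u)$ is bounded. So the left side in Proposition \ref{upper} is at least $(J_\theta(n)-D)L-O(L^{-2\kappa})$. Letting $n\to\infty$ and then $L\to\infty$ gives
$$\limsup_{\theta\to0}L^{2\kappa}\big(\dim_\theta(X_\Omega)-D\big)\le V\mathcal I(g).$$
By Lemma \ref{dual}, $\mathcal I(g)$ can be taken arbitrarily close to $\Lambda_\kappa$.
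\end{proof}

\appendix
\section{}

\begin{lemma}\label{sum}
If $y\ge1$ and $g$ has bounded variation on $[1,y]$, then
$$\Big|\sum_{i\in I,\ i\le y}g(i)-\rho\int_1^yg\Big|\le C\Big(\sup_{[1,y]}|g|+\operatorname{Var}_{[1,y]}g\Big).$$
\end{lemma}

\begin{proof}
Sum by parts, using $\#(I\cap[1,z])=\rho z+O(1)$.
\end{proof}

\begin{lemma}\label{ent}
Let $p$ and $p^*$ be probability vectors on a finite set, with $p^*>0$. Let $\xi$ satisfy $\sum p_j^*\xi_j=0$ and $|\xi_j|\le b$. Then
$$\sum_jp_j\xi_j-\sum_jp_j\log\frac{p_j}{p_j^*}\le\log\sum_jp_j^*e^{\xi_j}\le\frac12\sum_jp_j^*\xi_j^2+2b^3.$$
\end{lemma}

\begin{proof}
The first inequality is Jensen's. For the second, expand $z\mapsto\log\sum p_j^*e^{z\xi_j}$ at $0$. Its third derivative is a third central moment of $\xi$, hence at most $8b^3$.
\end{proof}

\begin{lemma}\label{dual}
We have $0<\Lambda_\kappa<\infty$ and $\Lambda_1=2\pi^2$. Moreover $\Lambda_\kappa$ is the infimum of
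$$\mathcal I(g)=\frac1{2(\kappa!)^2}\int_0^1\frac{(g^{(\kappa)})^2}g$$
over the probability densities $g(z)=g_1(z)+\eta(z(1-z))^{2\kappa}$ on $[0,1]$, with $\eta>0$ and $0\le g_1\in C_c^\infty(0,1)$.
\end{lemma}

\begin{proof}
For a compactly supported probability measure $\nu$, put $\mathcal J(\nu)=\sup_\zeta\int\LL\zeta\,d\nu$. The minimax theorem shows that $\Lambda_\kappa$ is the minimum of $\mathcal J$ over probability measures on $[0,1]$. For $g$ as in the statement, integration by parts gives
$$\int_0^1g\,\LL\zeta=\int_0^1\Big(\frac{g^{(\kappa)}\zeta}{\kappa!}-\frac{g\zeta^2}2\Big).$$
Since $g^{(\kappa)}/g\in L^2(g)$ and smooth functions are dense in $L^2(g)$, it follows that $\mathcal J(g)=\mathcal I(g)<\infty$.

The functional $\mathcal J$ is convex and translation invariant. Dilating $\nu$ by a factor $a$ multiplies it by $a^{-2\kappa}$. Contract a minimizer slightly towards $\frac12$, and convolve it with a smooth probability density of small support. Then mix it with a small proportion of the density proportional to $(z(1-z))^{2\kappa}$. This gives a density $g$ of the required form with $\mathcal I(g)$ as close to $\Lambda_\kappa$ as we wish.

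Taking $\zeta(z)=(-z)^\kappa$ on $[0,1]$ shows that $\Lambda_\kappa\ge\frac12$. Now let $\kappa=1$. For $0<a<\pi$, the function $\zeta(z)=-2a\tan(a(z-\frac12))$ satisfies $\LL\zeta=2a^2$ on $[0,1]$, so $\Lambda_1\ge2\pi^2$. For $g=2\sin^2(\pi z)$, integration by parts gives $\mathcal J(g)\le\frac12\int_0^1g'^2/g=2\pi^2$.
\end{proof}

\end{document}
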